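\documentclass[a4paper,11pt,leqno]{amsart}

\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\allowdisplaybreaks

\title{On the sum formulas for multiple $T$-values}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give short proofs of the sum formulas of Kaneko and Tsumura for double
and triple $T$-values. Each sum is written as a double integral and
evaluated by a change of variables, with no use of product relations or
regularization. The same computations also give the weighted sum formula
in depth~$3$ and a sum formula in every odd depth.
\end{abstract}

\maketitle

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

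This note is concerned with the multiple $T$-values
\begin{equation}\label{MTV}
T(k_1,\ldots,k_r)=2^r
\sum_{\substack{0<m_1<\cdots<m_r\\ m_i\equiv i\bmod 2}}
\frac{1}{m_1^{k_1}\cdots m_r^{k_r}}
\end{equation}
of Kaneko and Tsumura. Here the index is \emph{admissible}, meaning that
the $k_i$ are positive integers and $k_r\ge2$. Its \emph{depth} is $r$ and
its \emph{weight} is $k_1+\cdots+k_r$.

The principal results proved in \cite{KT} are two sum formulas, in depths
$2$ and~$3$ (Theorems~3.2 and~3.3 there). The original proof of the first
combines two identities for a zeta function of Arakawa--Kaneko type, a
cancellation of poles, evaluations of double sums due to Euler and to
Borwein--Borwein--Girgensohn, and the shuffle product. That of the second
starts from a Fourier series and transforms triple series by repeated
partial fraction decompositions.

Berger, Chandra, Jain, D.~Xu, C.~Xu and Zhao \cite{BCJXXZ} later derived
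both formulas from the regularized double shuffle relations for alternating
multiple zeta values. In depth~$3$ this involves comparing two
regularizations and working through eight patterns of signs.
Takeyama \cite{Ta} recovered the first formula from the shuffle product and
a generating series, which he computed by solving an equation of Heun type.

We show that both formulas follow from the definition \eqref{MTV} by
elementary calculus. The first comes from taking $\log(\sinh u/\sinh v)$ as
a variable in a double integral. The second comes from the fact that
$\log(1+e^{-|s|})$ is an even function with integral $\zeta(2)$. We assume
no earlier result on multiple zeta values or $T$-values.

Collecting a sum of fixed weight into a double integral is a familiar
device for multiple zeta values, used for instance by Eie, Liaw and Ong
\cite{ELO}. What we add is the direct evaluation of the integrals that
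arise. Our first substitution is a hyperbolic relative of those by which
Beukers--Calabi--Kolk \cite{BCK} and especially Passare \cite{Pa} computed
$\zeta(2)$ (see Remark~\ref{rem-passare}). The second is the involution
with which the duality is proved in \cite[\S3.1]{KT}.

After fixing an integral expression in \S\ref{sec-int}, we state the two
formulas in \S\ref{sec-state} and prove them in \S\ref{sec-proof}. The last
section contains two further applications of the method.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{An integral for multiple $T$-values}\label{sec-int}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

Write $f_n(u)=u^n/n!$, so that the binomial theorem reads
$f_n(u+v)=\sum_{i+j=n}f_i(u)f_j(v)$. For $u>0$, put
\[
d\mu(u)=\frac{du}{\sinh u},\qquad
L(u)=\int_u^\infty d\mu=-\log\tanh\frac u2 .
\]
Thus $L$ is a decreasing bijection of $(0,\infty)$ onto itself, and
$dL=-d\mu$.

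The following lemma is a known form of the iterated integral in
\cite[Theorem~2.1]{KT} (compare \cite[\S3.1]{Um}).

\begin{lemma}\label{lem-int}
For an admissible index, and with $u_{r+1}=0$, we have
\[
T(k_1,\ldots,k_r)=\int_{u_1>\cdots>u_r>0}\
\prod_{i=1}^r f_{k_i-1}(u_i-u_{i+1})\,d\mu(u_i).
\]
\end{lemma}

\begin{proof}
Expand $1/\sinh u_i=2\sum e^{-n_iu_i}$ over odd $n_i>0$, and put
$m_i=n_1+\cdots+n_i$ and $z_i=u_i-u_{i+1}$. The $m_i$ run over the range in
\eqref{MTV}, and $\sum n_iu_i=\sum m_iz_i$. Now use
$\int_0^\infty f_{k_i-1}(z_i)e^{-m_iz_i}\,dz_i=m_i^{-k_i}$.
\end{proof}

In particular,
\begin{equation}\label{single}
T(n+1)=\int_0^\infty f_n\,d\mu=\int_0^\infty f_n'(w)L(w)\,dw
\qquad(n\ge1),
\end{equation}
the second equality coming from $f_n(u)=\int_0^u f_n'(w)\,dw$. Here and
below, we change the order of integration only for nonnegative integrands.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
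\section{The two sum formulas}\label{sec-state}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

The formula in depth~$2$ is the counterpart for $T$-values of a theorem of
Ohno and Zudilin \cite{OZ}.

\begin{theorem}[{\cite[Theorem~3.2]{KT}}]\label{th-double}
For every integer $k\ge3$,
\begin{equation}\label{SF2}
\sum_{j=2}^{k-1}2^{j-1}\,T(k-j,j)=(k-1)\,T(k).
\end{equation}
\end{theorem}

\begin{theorem}[{\cite[Theorem~3.3]{KT}}]\label{th-triple}
For every integer $k\ge4$,
\begin{equation}\label{SF3}
\sum_{\substack{a+b+c=k\\ a,b\ge1,\ c\ge2}}T(a,b,c)
+\sum_{j=2}^{k-2}T(1,k-1-j,j)=\frac23\,T(2)\,T(k-2).
\end{equation}
\end{theorem}

The two proofs, which are independent of each other, occupy the next
section.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Proofs of the two formulas}\label{sec-proof}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\subsection{Proof of Theorem~\ref{th-double}}\label{ss-double}

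Let $f=f_{k-2}$. By Lemma~\ref{lem-int} and the binomial theorem, the
left-hand side of \eqref{SF2} is
\[
I=\iint_{u>v>0}\bigl(f(u+v)-f(u-v)\bigr)\,d\mu(u)\,d\mu(v).
\]
Put
\begin{equation}\label{xyt}
x=u+v,\qquad y=u-v,\qquad t=\log\frac{\sinh u}{\sinh v}.
\end{equation}
Then
\begin{equation}\label{shift}
\tanh\frac t2=\frac{\sinh u-\sinh v}{\sinh u+\sinh v}
=\frac{\tanh(y/2)}{\tanh(x/2)},
\qquad\text{that is,}\qquad L(y)=L(x)+L(t).
\end{equation}
Hence each pair $x,t>0$ determines exactly one $y\in(0,x)$, and
$(u,v)\mapsto(x,t)$ is a bijection of the domain of integration onto
$(0,\infty)^2$. Its Jacobian has absolute value
$\coth u+\coth v=\sinh x/(\sinh u\sinh v)$, so
\begin{equation}\label{measure}
d\mu(u)\,d\mu(v)=d\mu(x)\,dt.
\end{equation}
Fix $t$ and let $x$ increase from $0$ to $\infty$. By \eqref{shift}, $y$
increases from $0$ to $t$, and $d\mu(y)=d\mu(x)$. Since
$\int_0^\infty f\,d\mu$ is finite for $k\ge3$, we conclude that
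\[
I=\int_0^\infty\left(\int_0^\infty f\,d\mu-\int_0^t f\,d\mu\right)dt
=\int_0^\infty wf(w)\,d\mu(w)=(k-1)\,T(k),
\]
by $wf(w)=(k-1)f_{k-1}(w)$ and \eqref{single}. \qed

\subsection{Proof of Theorem~\ref{th-triple}}\label{ss-triple}

Let $f=f_{k-3}$. By Lemma~\ref{lem-int} and the binomial theorem, the two
sums in \eqref{SF3} are the integrals of
\[
f(u_1)-f(u_1-u_3)\qquad\text{and}\qquad f(u_2)-f(u_2-u_3)
\]
against $d\mu(u_1)\,d\mu(u_2)\,d\mu(u_3)$ over $u_1>u_2>u_3>0$. Write both
integrands as $f(u)-f(u-v)$. The remaining variable runs over $(v,u)$ in
the first integral and over $(u,\infty)$ in the second, so the left-hand
side of \eqref{SF3} is
\begin{equation}\label{S}
S=\iint_{u>v>0}\bigl(f(u)-f(u-v)\bigr)L(v)\,d\mu(u)\,d\mu(v).
\end{equation}

Insert $f(u)-f(u-v)=\int_{u-v}^uf'(w)\,dw$ and integrate first in $u$,
which runs from $\max(v,w)$ to $v+w$. Put $\alpha=L(v)$, $\beta=L(w)$ and
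\[
h(s)=\log\bigl(1+e^{-|s|}\bigr).
\]
The addition formula for $\tanh$ gives
\[
\int_{\max(v,w)}^{v+w}d\mu
=\min(\alpha,\beta)+\log\frac{e^{-\alpha}+e^{-\beta}}{1+e^{-\alpha-\beta}}
=h(\alpha-\beta)-h(\alpha+\beta).
\]
Taking $\alpha$ as a variable in place of $v$, we obtain
\begin{equation}\label{S2}
S=\int_0^\infty f'(w)\left(\int_0^\infty
\alpha\,\bigl(h(\alpha-\beta)-h(\alpha+\beta)\bigr)\,d\alpha\right)dw.
\end{equation}
As $h$ is even and decays exponentially, the inner integral equals
\[
\int_{-\infty}^\infty\alpha\,h(\alpha-\beta)\,d\alpha
=\beta\int_{-\infty}^\infty h(s)\,ds
=2\beta\sum_{n=1}^\infty\frac{(-1)^{n-1}}{n^2}=\zeta(2)\,L(w).
\]
Therefore $S=\zeta(2)\,T(k-2)$ by \eqref{single}. This is \eqref{SF3},
because $T(2)=2(1-\frac14)\zeta(2)=\frac32\zeta(2)$. \qed

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Further identities among $T$-values}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

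Each of the two proofs can be carried one step further.

\subsection{A weighted sum of triple $T$-values}

The next identity was proposed in \cite[Conjecture~4.6]{KT}. It is the main
theorem of \cite{BCJXXZ}, where it is deduced from the regularized double
shuffle relations. The variables \eqref{xyt} reduce it to the area of a
triangle.

\begin{theorem}[\cite{BCJXXZ}]\label{th-weighted}
For every integer $k\ge4$,
\[
\sum_{\substack{a+b+c=k\\ a,b\ge1,\ c\ge2}}2^b(3^{c-1}-1)\,T(a,b,c)
=\frac23(k-1)(k-2)\,T(k).
\]
\end{theorem}

\begin{proof}
Let $f=f_{k-3}$. By Lemma~\ref{lem-int}, the left-hand side is $2W$, where
\[
W=\iiint_{u_1>u_2>v>0}\bigl(f(u_1+u_2+v)-f(u_1+u_2-v)\bigr)\,
d\mu(u_1)\,d\mu(u_2)\,d\mu(v).
\]
Set $u=u_1+u_2$. For fixed $u>2v>0$, the quantity
$\log(\sinh u_1/\sinh u_2)$ runs from $0$ to
\[
\lambda=\log\frac{\sinh(u-v)}{\sinh v}.
\]
Note that $u>2v$ is equivalent to $\lambda>0$. Applying \eqref{measure}
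first to $(u_1,u_2)$ and then to $(u,v)$, we get, in the notation
\eqref{xyt},
\[
W=\iint_{\lambda>0}\lambda\,\bigl(f(x)-f(y)\bigr)\,d\mu(x)\,dt.
\]

Fix $t$, and put $D=\int_y^xf\,d\mu$ and $J=\coth u+\coth v$. As in
\S\ref{ss-double}, we have $dD=(f(x)-f(y))\,d\mu(x)$. From $du+dv=dx$ and
$\coth u\,du=\coth v\,dv$, we find
\begin{equation}\label{dlambda}
\frac{d\lambda}{dx}
=\frac{\coth(u-v)\,(\coth v-\coth u)-\coth u\coth v}{J}=-\frac1J.
\end{equation}
Thus $\lambda$ decreases, and it tends to $-\infty$ as $x\to\infty$,
because $y<t$ while $v\to\infty$. The set where $\lambda>0$ is therefore
empty or a bounded interval $0<x<x_0$. The product $\lambda D$ vanishes at
both ends, since $\lambda=0$ at $x_0$, while $0<\lambda<t$ and $D\to0$ as
$x\to0$. Integration by parts over this interval gives
$\int\lambda\,dD=\int D\,dx/J$. Since $dx\,dt=J\,du\,dv$, we obtain
\[
W=\iint_{u>2v>0}\left(\int_{u-v}^{u+v}f(w)\,d\mu(w)\right)du\,dv.
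\]
For fixed $w$, the point $(u,v)$ ranges over the triangle with vertices
$(w,0)$, $(2w/3,w/3)$ and $(2w,w)$, whose area is $w^2/3$. Hence
\[
W=\frac13\int_0^\infty w^2f(w)\,d\mu(w)=\frac13(k-1)(k-2)\,T(k).\qedhere
\]
\end{proof}

\begin{remark}\label{rem-passare}
Equation \eqref{dlambda} says that $(u,v)\mapsto(t,\lambda)$ preserves
area. With $\sin$ in place of $\sinh$, this is Passare's map \cite{Pa} from
the angles of a triangle to the logarithms of its sides, and \eqref{shift}
corresponds to the law of tangents.
\end{remark}

\subsection{$T$-values of odd depth}

The reflection in \S\ref{ss-triple} applies to any odd power of $\alpha$.
This leads to an extension of Theorem~\ref{th-triple} for which we know no
reference. Let $S_j(k,r)$ be the sum of $T(k_1,\ldots,k_r)$ over the
admissible indices of weight $k$ and depth $r$ whose first $j$ entries
are~$1$.

\begin{theorem}\label{th-odd}
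For odd $r\ge3$ and every integer $k>r$,
\[
\sum_{j=0}^{r-2}S_j(k,r)=\sum_{m=1}^{(r-1)/2}\frac{4^m-2}{4^m-1}\,
T(2m)\,T(\underbrace{1,\ldots,1}_{r-2m-1},k-r+1).
\]
\end{theorem}

\begin{proof}
Let $f=f_{k-r}$. Lemma~\ref{lem-int} expresses $S_j(k,r)$ as the integral
of $f(u)-f(u-v)$, where $u=u_{j+1}$ and $v=u_r$. Integrating out the other
variables produces the factor $f_j(L(u))\,f_{r-2-j}(L(v)-L(u))$, and the
sum of these factors over $j$ is $f_{r-2}(L(v))$. So the left-hand side is
\eqref{S} with $f_{r-2}(L(v))$ in place of $L(v)$. Since $f_{r-2}$ is odd,
the inner integral in \eqref{S2} becomes
\[
\int_{-\infty}^\infty f_{r-2}(\beta+s)\,h(s)\,ds
=\sum_{m=1}^{(r-1)/2}f_{r-2m}(\beta)
\int_{-\infty}^\infty f_{2m-2}(s)\,h(s)\,ds.
\]
The last integral is
\[
2\sum_{n=1}^\infty\frac{(-1)^{n-1}}{n^{2m}}=\frac{4^m-2}{4^m-1}\,T(2m).
\]
Finally, for $p\ge1$ we have
$f_p(L(w))=\int_w^\infty f_{p-1}(L(u))\,d\mu(u)$, and hence
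\[
\int_0^\infty f'(w)f_p(L(w))\,dw
=\int_0^\infty f(u)f_{p-1}(L(u))\,d\mu(u)
=T(\underbrace{1,\ldots,1}_{p-1},k-r+1)
\]
by Lemma~\ref{lem-int}. Taking $p=r-2m$ completes the proof.
\end{proof}

\begin{example}
For $r=5$ and $k=6$, the theorem reads
\[
4\,T(1,1,1,1,2)=\frac23\,T(2)\,T(1,1,2)+\frac{14}{15}\,T(4)\,T(2).
\]
By the duality \cite[Theorem~3.1]{KT} this is $T(6)=\frac25T(2)T(4)$, in
agreement with $T(2)=\pi^2/4$, $T(4)=\pi^4/48$ and $T(6)=\pi^6/480$.
\end{example}

\begin{thebibliography}{9}

\bibitem{BCJXXZ}
S.~Berger, A.~Chandra, J.~Jain, D.~Xu, C.~Xu and J.~Zhao,
Proof of Kaneko--Tsumura conjecture on triple $T$-values,
arXiv:2011.02393.

\bibitem{BCK}
F.~Beukers, E.~Calabi and J.~A.~C.~Kolk,
Sums of generalized harmonic series and volumes,
Nieuw Arch. Wisk. (4) {\bf 11} (1993), 217--224.

\bibitem{ELO}
M.~Eie, W.-C.~Liaw and Y.~L.~Ong,
A restricted sum formula among multiple zeta values,
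J. Number Theory {\bf 129} (2009), 908--921.

\bibitem{KT}
M.~Kaneko and H.~Tsumura,
On a variant of multiple zeta values of level two, arXiv:1903.03747.
Published as: On multiple zeta values of level two,
Tsukuba J. Math. {\bf 44} (2020), 213--234.
(Our references follow the numbering of the preprint.)

\bibitem{OZ}
Y.~Ohno and W.~Zudilin,
Zeta stars, Commun. Number Theory Phys. {\bf 2} (2008), 325--347.

\bibitem{Pa}
M.~Passare,
How to compute $\sum 1/n^2$ by solving triangles,
Amer. Math. Monthly {\bf 115} (2008), 745--752 (arXiv:math/0701039).

\bibitem{Ta}
Y.~Takeyama,
On a weighted sum of multiple $T$-values of fixed weight and depth,
arXiv:2012.11063.

\bibitem{Um}
R.~Umezawa,
Multiple $T$-values and iterated log-tangent integrals,
arXiv:2301.06067.

\end{thebibliography}

\end{document}
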